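\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
\Large \bf Identification of Hawkes networks with hidden nodes\\ through a large initial intensity
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hawkes processes are used to infer which components of a system excite which others. Usually only some components are recorded, and all of them may be driven by an unobserved random environment. We prove that, for linear Hawkes processes, direct excitation can still be identified. With any number of hidden nodes and an arbitrary environment, the law of the observed events determines the exciting functions from the observed nodes into each observed node up to one common factor. It determines them exactly among models without self-excitation at lag zero. We give two further settings in which the factor is determined, and show by an example that in general it is not. We also prove that uniformly consistent estimation is possible with no bound on the number of hidden nodes, at a rate that is necessarily logarithmic. The proofs rest on an estimate for non--Markovian Hawkes processes with a large initial intensity.
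\end{abstract}

\section{Introduction}

Let $V=\{1,\dots,D\}$ be a finite set of nodes. A linear Hawkes process on $V$ is a family $(N_u)_{u\in V}$ of point processes on $\R$ with intensities
\begin{equation}\label{eq:model}
\lambda_u(t)=\Lambda_u(t)+\sum_{v\in V}\int_{(-\infty,t)}h_{uv}(t-s)\,N_v(ds).
\end{equation}
The function $h_{uv}\ge0$ is the exciting function, or kernel, from $v$ to $u$. In the model of Hawkes \cite{Hawkes} the base intensities $\Lambda_u$ are constants. Here they may be random, and we call $\Lambda$ the environment.

One fits \eqref{eq:model} to trades, defaults or spikes mainly in order to learn the kernels, which say whether one event causes another. Two things stand in the way. Clustering may come from the environment and not from excitation. Also, only a subset $O=\{1,\dots,d\}$ of the nodes is observed, and the hidden nodes can act as common causes, as relays and as feedback loops. The first difficulty is as old as the model: \cite{Hawkes} exhibits a self--exciting process with the same second--order properties as a doubly stochastic Poisson process. Both difficulties are known to distort estimated kernels \cite{Brinkman,FS,JungLee}.

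We study the following question. Suppose that nothing is known about the number of hidden nodes, their connections, or the law of the environment. Does the law of $(N_i)_{i\in O}$ determine the direct kernels $h_{ij}$, $i,j\in O$?

The answer is yes, up to one number for each observed node. Theorem~\ref{thm:main} shows that each row $(h_{ij})_{j\in O}$ is determined up to proportionality, and that it is determined exactly once $h_{ii}(0+)$ is given. Theorems~\ref{thm:classical} and~\ref{thm:tails} concern this last number. Theorem~\ref{thm:rate} concerns estimation.

Our starting point is the regime of large initial intensity introduced by Gao and Zhu \cite{GZ}. They treated exponential kernels, for which the initial intensity determines the law of the future, and showed that the response to a large initial intensity is deterministic to first order. For general kernels we create a large initial intensity by conditioning on a burst of $k$ events of node $j$, which adds about $kh_{ij}$ to the intensity of node $i$. A law of large numbers cannot isolate this term. The hidden nodes also react to the burst, the burst is itself evidence of a large environment, and both effects can be of order $k$. We therefore look at the \emph{lower edge} of the response. With positive probability the hidden nodes do not react and the environment is moderate, whereas the direct term is always present. Intensities are not observed, so we reach the lower edge by continuing a generating function analytically. This continuation depends on the unknown model, but in the limit only through one scalar for each node.

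\textbf{Related Literature.}
When all nodes are observed and the base intensities are constant, the kernels are determined by the first two moments; see Bacry and Muzy \cite{BM}. The results we know for incomplete observation impose structure on the unobserved part. Wang and Shojaie \cite{WS} work under conditions on the form of the confounding, Mogensen \cite{Mogensen} uses instrumental processes, and Jin and Huang \cite{JH} use graphical conditions on the latent nodes. Mohler \cite{Mohler} fits a parametric log--Gaussian environment. Jung and Lee \cite{JungLee} study second--order equivalence and identification when the environment has a factor structure, and show for one pair of models that higher--order information separates them. Theorem~\ref{thm:main} needs no structure of this kind. Limit theorems at high intensity, without hidden components, are given in \cite{GZ,LP,Sen}.

Several of our tools are classical. The cluster representation and the equation for the generating functional are due to Hawkes and Oakes \cite{HO}. The recovery of a Poisson mixing law from a generating function goes back to Feller \cite{Feller}, who also pointed out that contagion and heterogeneity can give the same distribution. Clifford and Wei \cite{CW} give another exact equivalence of this type. The use of extreme configurations resembles identification at infinity in econometrics \cite{Chamberlain}, and our lower bound on the risk uses moment matching as in \cite{WY}.

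\textbf{Organization of this paper.} Section 2 contains the results and Section 3 their proofs. One auxiliary proposition is proved in the appendix.

\section{Main results}

A \emph{network} consists of a number $D\ge d$, locally integrable kernels $h_{uv}:(0,\infty)\to[0,\infty)$, and a random measure $\Lambda$ on $V\times\R$. Given $\Lambda$, immigrants form a Poisson process with mean measure $\Lambda$. Each event of node $v$ at time $s$ independently produces children, which form a Poisson process with intensity $h_{uv}(t-s)$ at node $u$. We assume that the process of all events is locally finite. When $\Lambda$ has a density, this is \eqref{eq:model}. A process started at time zero corresponds to $\Lambda$ vanishing on $(-\infty,0]$.

We write $N=(N_i)_{i\in O}$ for the observed process. Primes refer to a second network with the same observed nodes and with its own number $D'$ of nodes. We use two assumptions.
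\begin{itemize}
\item[(A)] For $i,j\in O$, the kernel $h_{ij}$ is continuous at almost every point. For all $j\in O$ and $\epsilon>0$, we have $\Pp(N_j(0,\epsilon]>0)>0$.
\item[(B)] Assumption (A) holds, and for each $i\in O$ the limit $\alpha_i:=h_{ii}(0+)$ exists and is finite.
\end{itemize}
The second part of (A) only says that the observed nodes can fire.

\subsection{Identification in an arbitrary environment}

\begin{theorem}\label{thm:main}
Suppose that two networks satisfy (A) and that their observed processes have the same law on $(0,T]$. Then for every $i\in O$ there is $p_i\in[0,1]$ such that
\begin{equation}\label{eq:prop}
p_i\,h_{ij}=(1-p_i)\,h'_{ij}\qquad\text{a.e. on }(0,T),\quad\text{for all }j\in O.
\end{equation}
If both networks satisfy (B) and $\alpha_i=\alpha_i'$, the value zero included, then $h_{ij}=h'_{ij}$ a.e.\ on $(0,T)$ for all $j\in O$.
\end{theorem}

We make three comments. First, the environment needs no moments, stationarity, continuity or independence between nodes. The hidden nodes may excite, and be excited by, the observed ones in any pattern.

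Second, consider networks with $\alpha_i=0$ for all $i\in O$. This covers networks without self--loops and networks with transmission delays. Within this class the whole matrix $(h_{ij})_{i,j\in O}$ is identified, so no common cause and no hidden relay can imitate a direct edge exactly.

Third, for general networks, two explanations of the same data in which row $i$ is nonzero agree on the observed parents of $i$, on the shapes of the kernels and on their relative strengths.

\subsection{The remaining factor}

We first consider the classical model. Call a network \emph{classical} if $\Lambda(v,dt)=\mu_v\,dt$ on $\R$ for constants $\mu_v\ge0$, and the matrix $(\|h_{uv}\|_{L^1})$ has spectral radius less than one. Say that it has \emph{no plateaus} if $\{t:h_{iv}(t)=y\}$ is a Lebesgue null set for all $i\in O$, $v\in V$ and $y>0$. Sums of decaying exponentials and power laws have this property.

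\begin{theorem}\label{thm:classical}
Suppose that two classical networks satisfy (B), have no plateaus, and have positive base intensities at the observed nodes. If their observed processes have the same law, then $\mu_i=\mu_i'$ and $h_{ij}=h'_{ij}$ a.e.\ for all $i,j\in O$.
\end{theorem}

We next consider a random environment without hidden nodes. Here there is a threshold at exponential tails.

\begin{theorem}\label{thm:tails}
(i) (Light tails) Suppose that two networks with $D=D'=d$ satisfy (B), and that $\Lambda(O\times J)$ and $\Lambda'(O\times J)$ have finite exponential moments of all orders for every bounded interval $J$. If the observed processes have the same law on $\R$, then $h=h'$ a.e.\ and $\Lambda$ has the same law as $\Lambda'$.

(ii) (Exponential tails) Let $\mu>0$ and $0<\alpha'<\alpha<\beta$. The stationary Hawkes process with base intensity $\mu$ and kernel $\alpha e^{-\beta t}$ has the same law as a one--node network with kernel $\alpha'e^{-\beta t}$ and environment
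\[
\Lambda'(dt)=\Big(\frac{\alpha'}{\alpha}\mu+\alpha'n_t\Big)dt,
\]
where $n$ is a stationary Markov branching process with immigration. For every bounded $J$, the variable $\Lambda'(J)$ has a finite exponential moment of some positive order.
\end{theorem}

Part (ii) shows that the factor in \eqref{eq:prop} cannot be removed, and that it can take any positive value. For the Markovian Hawkes process of \cite{GZ}, every branching ratio in $(0,\alpha/\beta]$ is compatible with the same data. We do not know which other kernels admit such an ambiguity in some environment.

\subsection{Estimation}

Identification is not uniform without some bounds: a hidden relay that fires very often with very small weights is close to a direct edge. It suffices, however, to bound quantities attached to the observed nodes. Fix $d\ge2$, $T>0$ and $K\ge2+2T+1/T$. Let $\mathcal C$ be the class of networks, with any number of hidden nodes, such that on $(0,T]$ and for all $i,j\in O$,
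\[
h_{ij}\text{ is $K$--Lipschitz},\quad \alpha_i=0,\quad \sum_{v\in V}h_{vj}\le K,\quad \Lambda(j,dt)\ge\frac{dt}{K},\quad \E N_j(dt)\le K\,dt .
\]
Let
\[
R_n:=\inf_{\hat h}\ \sup_{\mathcal C}\ \E\max_{i,j\in O}\ \sup_{(0,T]}|\hat h_{ij}-h_{ij}|,
\]
where the infimum is over estimators based on $n$ independent copies of $N$ on $(0,T]$.

\begin{theorem}\label{thm:rate}
There are $c,C>0$, depending only on $d$, $T$ and $K$, such that for all large $n$,
\[
c\Big(\frac{\log\log n}{\log n}\Big)^2\le R_n\le\frac{C}{(\log n)^{1/13}}.
\]
\end{theorem}

Thus the direct kernels can be estimated uniformly, however large the hidden part is, but a polynomial rate requires further assumptions. We do not determine the exact power of the logarithm. All four theorems use linearity and the positivity of the kernels, and they do not cover inhibition.

\section{Proofs of Main Results}

We fix an observed node $i$ throughout. For a measure $\gamma$ on $O\times\R$, we write $|\gamma|$ for its total mass and $\langle\gamma,w\rangle:=\int w(q)\gamma(i,dq)$. Kernels are zero at nonpositive lags, and
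\[
\eta_j(\delta):=\sum_{v\in V}\int_0^\delta h_{vj}(q)\,dq .
\]

\subsection{Decomposition of the observed process}

Let $J=(a,b]$. Call an observed event in $J$ a \emph{$J$--root} if it has no observed ancestor in $J$. Let $\mathcal S^J$ consist of all events up to time $a$, together with the hidden events in $J$ that have no observed ancestor in $J$. Let $\mathcal G^J$ be the $\sigma$--algebra generated by $\Lambda$ and $\mathcal S^J$. Define a random measure on $O\times J$ by
\begin{equation}\label{eq:Gamma}
\Gamma^J(l,dq):=\Lambda(l,dq)+\sum_{(v,s)\in\mathcal S^J}h_{lv}(q-s)\,dq .
\end{equation}
Given $\mathcal G^J$, the $J$--roots form a Poisson process with mean measure $\Gamma^J$, and their families of descendants are independent. Each observed event in $J$ lies in exactly one such family. Since $N$ is locally finite, $\Gamma^J$ is almost surely finite. For $b'>b$, the restriction of $\Gamma^{(a,b']}$ to $(a,b]$ is $\Gamma^{(a,b]}$.

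A single family has a similar description. Fix $\delta>0$ and consider an event of node $i$ at time $r\in(0,\delta]$. Its \emph{response} is the random measure
\[
\xi_r(l,dq):=\sum_{(v,s)}h_{lv}(q-s)\,dq\qquad\text{on }O\times(r,\delta],
\]
where the sum runs over the event itself and its hidden descendants that are joined to it through hidden events only. Given these events, the next generation of observed descendants up to time $\delta$ is Poisson with mean measure $\xi_r$.

\subsection{Preliminaries}

Let $\Omega$ be the set of bounded Borel functions $w:(0,\delta]\to\mathbb C$ with $\inf\re w>-1$. Such functions are extended by zero outside $(0,\delta]$. Put
\[
\Phi(w)(r):=\E\exp\big(-|\xi_r|-\langle\xi_r,w\rangle\big),
\]
and let $\mathcal D$ be the set of $x\in\mathbb C$ for which $w=x\Phi(w)$ has a solution in $\Omega$. Write $\ell_\alpha(y):=\alpha^{-1}\log(1+\alpha y)$ for $\alpha>0$, and $\ell_0(y):=y$. The next result is proved in the appendix.

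\begin{proposition}\label{prop:cont}
(a) For $x\in\mathcal D$ the solution $w_x$ is unique. The set $\mathcal D$ is open, and it contains the open unit disc and $[0,\infty)$. It also contains every $x$ for which $x\Phi$ maps a nonempty, uniformly closed subset of $\Omega$ into itself.

(b) Let $t\ge0$ and $B=(t,t+\delta]$, and let $A$ be an event determined by $N$ on $(0,t]$. Then
\begin{equation}\label{eq:g}
g(x):=\E\Big[\mathbf 1_A\exp\big(-|\Gamma^B|-\langle\Gamma^B,w_x(\cdot-t)\rangle\big)\Big]
\end{equation}
is analytic on $\mathcal D$ with $|g|\le1$. For $|x|<1$,
\begin{equation}\label{eq:series}
g(x)=\sum_{m\ge0}(-x)^m\,\Pp\big(A,\ N_i(B)=m,\ N_l(B)=0\text{ for }l\in O\setminus\{i\}\big).
\end{equation}

(c) For $x\ge0$ we have $0\le w_x\le x$. The mass $M(x):=\int_0^\delta w_x$ tends to infinity as $x\to\infty$. If $h_{ii}\le\omega$ on $(0,\delta]$, then
\begin{equation}\label{eq:M}
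x\delta\,e^{-\eta_i(\delta)-\omega x\delta}\le M(x)\le x\delta .
\end{equation}
Under (B), $M(y/\delta)\to\ell_{\alpha_i}(y)$ as $\delta\to0$, for each $y>0$.
\end{proposition}

By \eqref{eq:series} and analytic continuation, \emph{the function $g$ on $[0,\infty)$ is determined by the law of $N$ on $(0,t+\delta]$}. The functions $w_x$ and $M$ depend on the network, but not on $t$, on $A$ or on the environment.

\subsection{An estimate for a large initial intensity}

Let $j\in O$, $I=(s,s+\rho]$ and $B=(t,t+\delta]$, where $0\le s$, $s+\rho\le t$ and $t+\delta\le T$. Let $g_k(x;t)$ be the function \eqref{eq:g} for the event
\[
A_k:=\{N_j(I)=k,\text{ and $N$ has no other point in }(s,t]\}.
\]
Put $\Gamma:=\Gamma^{(s,T]}$.

\begin{proposition}\label{prop:burst}
Suppose that $h^-\le h_{ij}(q-s')\le h^+$ for all $q\in B$ and $s'\in I$. Then for all $k\ge1$ and $x\ge0$,
\begin{align}
g_k(x;t)&\le e^{-kh^-M(x)},\label{eq:upper}\\
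g_k(x;t)&\ge e^{-kh^+M(x)}\ \frac{e^{-k\eta_j(T)}}{k!}\ \E\Big[\Gamma(j,I)^k\,e^{-|\Gamma|-\langle\Gamma,w_x(\cdot-t)\rangle}\Big].\label{eq:lower}
\end{align}
\end{proposition}

\begin{proof}
On $A_k$, the $k$ events in $I$ belong to $\mathcal S^B$. Hence $\Gamma^B(i,dq)\ge kh^-dq$ on $B$, which gives \eqref{eq:upper}.

For \eqref{eq:lower}, we restrict the expectation in \eqref{eq:g} to the following event $E\subset A_k$. The $(s,T]$--roots up to time $t$ are exactly $k$ events of node $j$, at times $s_1,\dots,s_k\in I$. These have no hidden child up to time $t+\delta$ and no observed child up to time $t$. On $E$ we have
\[
\Gamma^B(l,dq)=\Gamma(l,dq)+\sum_{m=1}^kh_{lj}(q-s_m)\,dq\qquad\text{on }O\times B,
\]
and therefore
\[
\langle\Gamma^B,w_x(\cdot-t)\rangle\le\langle\Gamma,w_x(\cdot-t)\rangle+kh^+M(x).
\]
Given $\mathcal G^{(s,T]}$, the roots have the required form with probability $e^{-\Gamma(O\times(s,t])}\Gamma(j,I)^k/k!$. For the root at $s_m$, multiply the probability that it has none of the forbidden children by its contribution
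\[
\exp\Big(-\sum_{l\in O}\int_Bh_{lj}(q-s_m)\,dq\Big)
\]
to $e^{-|\Gamma^B|}$. The product is $e^{-\eta_j(t+\delta-s_m)}\ge e^{-\eta_j(T)}$. The remaining factor of $e^{-|\Gamma^B|}$ is $e^{-\Gamma(O\times B)}$. Collecting the factors gives \eqref{eq:lower}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $\delta_n\downarrow0$. By Proposition~\ref{prop:cont}(c) we can choose $x_n\ge0$ such that $M_n:=M(x_n)$, computed with $\delta=\delta_n$, tends to infinity. Let $M_n'$ be the mass for the second network, with the same $\delta_n$ and $x_n$. After passing to a subsequence,
\begin{equation}\label{eq:p}
\frac{M_n}{M_n+M_n'}\to p\in[0,1].
\end{equation}
We prove \eqref{eq:prop} with $p_i=p$.

Fix $j\in O$ and a point $r\in(0,T)$ at which $h_{ij}$ and $h'_{ij}$ are both continuous. Take $0<\rho_0<\min\{r,(T-r)/4\}$ so small that both kernels are bounded on $(r-\rho_0,r+2\rho_0)$. Let $h^+$ be the supremum of $h_{ij}$ on this interval, and let $h'^-$ be the infimum of $h'_{ij}$ on it.

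By (A), with positive probability node $j$ of the first network has an event in $(0,\rho_0)$. This event has finitely many ancestors, all strictly earlier. It is therefore an $I$--root for some interval $I\subset(0,\rho_0]$ with rational endpoints. Since there are countably many such intervals, one of them, say $I=(s,s+\rho]$, satisfies $\Pp(\Gamma^I(j,I)>0)>0$. With $\Gamma=\Gamma^{(s,T]}$, choose $\kappa,L>0$ such that
\[
\pi:=\Pp\big(\Gamma(j,I)\ge\kappa,\ |\Gamma|\le L\big)>0 .
\]

The measure $\Gamma$ may be singular, so we average over the position $t\in U:=(s+r,s+r+\rho)$ of the interval $B$. By Fubini's theorem, $\int_U\langle\Gamma,w_{x_n}(\cdot-t)\rangle dt\le M_n|\Gamma|$. Jensen's inequality then gives
\[
\frac1\rho\int_Ue^{-\langle\Gamma,w_{x_n}(\cdot-t)\rangle}dt\ge e^{-M_n|\Gamma|/\rho}.
\]
Once $\delta_n\le\rho$, all lags from $I$ to $B$ lie in $(r-\rho_0,r+2\rho_0)$, and $B\subset(0,T]$. The two networks have the same functions $g_k(\cdot\,;t)$. Applying \eqref{eq:upper} to the second network and \eqref{eq:lower} to the first, we get
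\[
e^{-kh'^-M_n'}\ \ge\ \frac1\rho\int_Ug_k(x_n;t)\,dt\ \ge\ \frac{\pi\kappa^ke^{-k\eta_j(T)-L}}{k!}\ e^{-M_n(kh^++L/\rho)}.
\]
The prefactor on the right is positive and does not depend on $n$. Take logarithms, divide by $M_n+M_n'$ and let $n\to\infty$. This yields
\[
k(1-p)h'^-\le kp\,h^++L/\rho\qquad\text{for every }k\ge1 .
\]
The constants $L$ and $\rho$ do not depend on $k$. Letting $k\to\infty$ and then $\rho_0\to0$, we obtain $(1-p)h'_{ij}(r)\le p\,h_{ij}(r)$. The same argument, with the two networks exchanged and the same sequence $(\delta_n,x_n)$, gives the reverse inequality. This proves \eqref{eq:prop}.

Now assume (B) and $\alpha_i=\alpha_i'$. If $\alpha_i>0$, then \eqref{eq:prop} with $j=i$ near lag zero gives $p=1/2$. If $\alpha_i=0$, let $\omega_n\to0$ bound both $h_{ii}$ and $h'_{ii}$ on $(0,\delta_n]$. Choose $x_n$ so that $x_n\delta_n\to\infty$ and $\omega_nx_n\delta_n\to0$. By \eqref{eq:M}, both $M_n$ and $M_n'$ are asymptotic to $x_n\delta_n$, so $p=1/2$ in \eqref{eq:p}. \qed

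\subsection{Proof of Theorem~\ref{thm:classical}}

Write $\alpha=\alpha_i$ and $\alpha'=\alpha_i'$. By Theorem~\ref{thm:main}, it suffices to show that $\alpha=\alpha'$ and $\mu_i=\mu_i'$.

Apply Proposition~\ref{prop:cont} with $B=(0,\delta]$, with $A$ the sure event, and with $x=y/\delta$. With probability tending to one as $\delta\to0$, no node has an event in $B$, and then $\Gamma^B(l,dq)=\lambda_l(q)dq$. The stationary rates are finite and translation is continuous in $L^1$, so $\E|\lambda_i(q)-\lambda_i(0)|\to0$ as $q\to0$. Since $0\le w_x\le y/\delta$, Proposition~\ref{prop:cont}(c) shows that
\[
|\Gamma^B|\to0\quad\text{and}\quad\langle\Gamma^B,w_x\rangle\to\lambda_i(0)\ell_\alpha(y)\qquad\text{in probability.}
\]
The function $g$ is the same for both networks. Hence
\begin{equation}\label{eq:local}
\E\,e^{-\lambda_i(0)\ell_\alpha(y)}=\E\,e^{-\lambda_i'(0)\ell_{\alpha'}(y)}\qquad\text{for all }y>0 .
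\end{equation}

The variable $\lambda_i(0)-\mu_i$ is a sum over a Poisson process of finite clusters. So $\lambda_i(0)$ is infinitely divisible with drift $\mu_i$. Its L\'evy measure is the image of the intensity measure of the clusters under the map
\[
\{(v_m,t_m)\}\mapsto\sum_mh_{iv_m}(-t_m),
\]
restricted to $(0,\infty)$. We claim that this L\'evy measure has no atoms. Given the family tree of a cluster and its node labels, the intensity measure of the times $(t_m)$ is absolutely continuous. If the sum equals a given positive number, then one of its terms is positive. When the other times are fixed, the time in that term lies in a null set, because there are no plateaus. The claim follows from Fubini's theorem. It holds for $\lambda_i'(0)$ as well.

Suppose that $\alpha>\alpha'=0$. By Jensen's inequality, the left side of \eqref{eq:local} is at least a negative power of $1+\alpha y$. The right side is at most $e^{-\mu_i'y}$. This is impossible for large $y$.

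Suppose next that $\alpha>\alpha'>0$. Put $c=\alpha'/\alpha$, $S=\lambda_i(0)/\alpha$ and $S'=\lambda_i'(0)/\alpha'$. With $z=\log(1+\alpha'y)$, we have
\[
\log(1+\alpha y)=z+\sum_{m\ge1}\frac{(1-c)^m}{m}\,(1-e^{-mz})=:\varphi(z).
\]
Let $\nu$ be the L\'evy measure of $S$. Then \eqref{eq:local} becomes
\[
-\log\E e^{-zS'}=\frac{\mu_i}{\alpha}\,\varphi(z)+\int_0^\infty\big(1-e^{-s\varphi(z)}\big)\,\nu(ds).
\]
The last term is a composition of Bernstein functions, and so it is a Bernstein function. By uniqueness of the L\'evy--Khintchine representation, the L\'evy measure of $S'$ has an atom at $1$ of mass at least $(1-c)\mu_i/\alpha>0$. This contradicts the claim.

By symmetry, $\alpha=\alpha'$. Then \eqref{eq:local} shows that $\lambda_i(0)$ and $\lambda_i'(0)$ have the same law, so their drifts $\mu_i$ and $\mu_i'$ agree. \qed

\subsection{Proof of Theorem~\ref{thm:tails}}

\subsubsection{Light tails}

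To prove $h=h'$ it suffices, by Theorem~\ref{thm:main}, to exclude $\alpha_i>\alpha_i'$. Suppose that $\alpha_i'<a_1<a_2<a_3<\alpha_i$. Fix $\epsilon>0$ and $\delta>0$ so small that $h'_{ii}\le a_1$ and $h_{ii}\ge a_3$ on $(0,\delta]$, and
\[
(1-\epsilon)e^{-\eta_i(\delta)}a_3>a_2 .
\]
Put $z=1/(a_2\delta)$. For $B=(t,t+\delta]$, let
\[
W:=z^{N_i(B)}\,\mathbf 1\{N_l(B)=0\text{ for all }l\ne i\}.
\]
Let $F(r)\in[0,\infty]$ be the mean of the same functional for the family of one event of node $i$ at time $t+r$. There are no hidden nodes, so $F$ is the minimal nonnegative solution of
\[
F(r)=z\exp\Big(-\eta_i(\delta-r)+\int_r^\delta h_{ii}(q-r)F(q)\,dq\Big).
\]
Moreover, $\E[W\mid\mathcal G^B]=\exp(-|\Gamma^B|+\langle\Gamma^B,F(\cdot-t)\rangle)$. Let $\mathcal F_t$ be the $\sigma$--algebra of $N$ up to time $t$.

In the second network, the bounded function $z/(1-a_1z(\delta-r))$ is a supersolution, so $F$ is bounded. Also, $\Gamma^B$ is the sum of $\Lambda'$ and a finite $\mathcal F_t$--measurable measure. Since $\Lambda'(O\times B)$ has all exponential moments, $\E[W\mid\mathcal F_t]<\infty$ almost surely, for every $t$.

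In the first network, put $v(r)=\int_r^\delta F$. Then $F\ge ze^{-\eta_i(\delta)}e^{a_3v}$. As long as $v(r)$ is finite, integration gives
\[
1-e^{-a_3v(r)}\ge a_3ze^{-\eta_i(\delta)}(\delta-r).
\]
The right side exceeds one for $r<\epsilon\delta$. Hence $F=\infty$ on $(0,\epsilon\delta)$. By the countability argument in the proof of Theorem~\ref{thm:main}, there is a rational $t$ such that $\Gamma^B(i,(t,t+\epsilon\delta))>0$ with positive probability. For this $t$, $\E[W\mid\mathcal F_t]=\infty$ with positive probability. This contradicts the equality of the laws, and so $h=h'$.

It remains to identify the environment. Let $J=(a,b]$, and let $f$ be a Borel function on $O\times J$ with $0\le f\le\min_je^{-\eta_j(b-a)}$. Define
\[
u(j,s):=f(j,s)\exp\Big(\sum_{l\in O}\int_s^bh_{lj}(q-s)\big(1-f(l,q)\big)dq\Big)\in[0,1].
\]
This is the equation of \cite{HO} for the generating functional of one family, evaluated at $u$. Its $[0,1]$--valued solution is unique, by the contraction argument in the appendix, so that functional equals $f$. Let $\gamma=\Gamma^J-\Lambda$ on $O\times J$. It is an $\mathcal F_a$--measurable functional of $N$, and it is the same functional in both networks. Therefore
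\[
\E\Big[e^{\int(1-f)\,d\gamma}\prod_{(j,s)\in N,\ s\in J}u(j,s)\Big]=\E\exp\Big(-\int_{O\times J}(1-f)\,d\Lambda\Big).
\]
The left side is the same for both networks. As $f$ varies, the right side determines the law of $\Lambda$ on $O\times J$. \qed

\subsubsection{Exponential tails}

Put $c=\alpha'/\alpha$ and $m=(1-c)/c$. Define
\[
\Psi(x):=\beta(1+x)\log(1+x)-\alpha x,\qquad b(\zeta):=\frac1m\Psi\big(m(1-\zeta)\big)=\sum_{k\ge0}b_k\zeta^k .
\]
The series has radius of convergence $1+1/m$. We have $b(1)=0$ and $b_0=\Psi(m)/m>0$. Also $b_k>0$ for $k\ge2$, because $\Psi''(x)=\beta/(1+x)$ is completely monotone. Let each particle be replaced by $k\ne1$ particles at rate $b_k$. This branching process is subcritical, since the derivative of $b$ at $1$ is $\alpha-\beta$. Let batches of $k\ge1$ particles immigrate at rate $(\beta\mu/\alpha)(1-c)^k/k$ on the whole line, and let $n_t$ be the number of particles at time $t$.

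Let $u:\R\to[0,1]$ be measurable and equal to one outside a bounded set. By \cite{HO}, a one--node network with kernel $\alpha e^{-\beta t}$ has generating functional $\E\exp(-\int w\,d\Lambda)$ at $u$. Here $(w,a)$ is the unique solution of
\begin{equation}\label{eq:wa}
(1-w)e^{a}=u,\qquad-\dot a+\beta a=\alpha w
\end{equation}
that vanishes for large $t$ and has $0\le w\le1$. The function $w$ is integrable, and $\beta\int a=\alpha\int w$. Let $(w_*,a_*)$ be the solution with $\alpha'$ in place of $\alpha$.

Let $\zeta(t)$ be the mean of $\exp(-\alpha'\int_t^\infty w_*(q)\tilde n_q\,dq)$, where $\tilde n$ is the population descending from one particle at time $t$. The backward equation is $-\dot\zeta=b(\zeta)-\alpha'w_*\zeta$. Thus $v:=1+m(1-\zeta)\ge1$ satisfies
\[
-\dot v=-\beta v\log v+\alpha(v-1)+(\alpha-\alpha'v)w_* .
\]
Since $\sum_{k\ge1}(1-c)^k(1-\zeta^k)/k=\log v$, summing over the immigrant batches gives
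\begin{equation}\label{eq:envLap}
\E\exp\Big(-\int w_*\,d\Lambda'\Big)=\exp\Big(-c\mu\int w_*-\frac{\beta\mu}{\alpha}\int\log v\Big).
\end{equation}
Now set $a:=a_*+\log v$ and $w:=1-(1-w_*)/v\in[0,1]$. Then $(1-w)e^a=(1-w_*)e^{a_*}=u$, and
\[
-\dot a+\beta a=\alpha'w_*+\alpha\Big(1-\frac1v\Big)+\Big(\frac\alpha v-\alpha'\Big)w_*=\alpha w .
\]
So $(w,a)$ is the solution of \eqref{eq:wa}, and $\alpha\int w=\beta\int a=\alpha'\int w_*+\beta\int\log v$. Hence \eqref{eq:envLap} equals $\exp(-\mu\int w)$, and the two generating functionals agree.

Finally, $N(J)$ is at least the number of immigrants in $J$. Therefore $\E\exp((e^\theta-1)\Lambda'(J))\le\E e^{\theta N(J)}$, and the right side is finite for small $\theta>0$ by \cite{Zhu}. \qed

\subsection{Proof of Theorem~\ref{thm:rate}}

In this section $C$, $C_1$ and $C_2$ depend only on $d$, $T$ and $K$.

\subsubsection{Upper bound}

For small $\Delta>0$, set
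\[
I=(0,\Delta],\qquad k=\lceil1/\Delta\rceil,\qquad\delta=\Delta^3,\qquad y=\Delta^{-2},\qquad x_0=y/\delta=\Delta^{-5}.
\]
Let $i,j\in O$ and $r\in\Delta\mathbb Z\cap[2\Delta,T-\Delta]$, and put $B=(r,r+\delta]$. Let $g=g_k(\cdot\,;r)$ and $g'$ be the functions of two networks in $\mathcal C$. Let $E_m$ be the event in the $m$th term of \eqref{eq:series}, with $A=A_k$, and put
\[
\epsilon:=\sup_m|\Pp(E_m)-\Pp'(E_m)|.
\]

We first show that different kernels give different values at $x_0$. Since $h_{ii}\le K\delta$ on $(0,\delta]$, \eqref{eq:M} gives $y(1-C\Delta)\le M(x_0)\le y$. We have $\Gamma(j,I)\ge\Delta/K$, and the mean measure of $\Gamma$ is at most $K\,dq$ at each observed node. By Jensen's inequality, the expectation in \eqref{eq:lower} is therefore at least $(\Delta/K)^ke^{-dKT-Ky}$. Proposition~\ref{prop:burst} and the Lipschitz bound now give
\[
\log g(x_0)\ge-ky\big(h_{ij}(r)+C\Delta\big),\qquad\log g'(x_0)\le-ky\big(h'_{ij}(r)-C\Delta\big).
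\]
The same holds with the networks exchanged. Since $h_{ij},h'_{ij}\le K$ and $ky\le2\Delta^{-3}$, there are $C_1$ and $C_2$ such that
\begin{equation}\label{eq:gap}
|h_{ij}(r)-h'_{ij}(r)|\ge C_1\Delta\quad\Longrightarrow\quad|g(x_0)-g'(x_0)|\ge e^{-C_2\Delta^{-3}}.
\end{equation}

We next make the analytic continuation quantitative. Let $0<|x|\le2x_0$ and $|\arg x|\le\pi/4$. If $|w/x-1|\le1/4$, then $\re w\ge0$. With probability at least $1-K\delta$, the event defining a response has no hidden child up to time $\delta$. In that case the exponent in $\Phi(w)$ has modulus at most $K\delta+2K|x|\delta^2\le C\Delta$. Hence $|\Phi(w)-1|\le C\Delta$, and $x\Phi$ preserves the set $\{w:|w/x-1|\le1/4\}$. By Proposition~\ref{prop:cont}, the function $f=(g-g')/2$ is analytic near this sector, with $|f|\le1$. By \eqref{eq:series}, $|f|\le\epsilon$ on $|x|=1/2$.

Consider the part of the sector where $|x|\ge1/2$. The harmonic function
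\[
H(x):=\tfrac14\re\big(x^{-2}-x^2/(2x_0)^4\big)
\]
vanishes on the two rays and on the outer arc, and is at most one on the inner arc. By the maximum principle, $\log|f|\le H\log\epsilon$. Since $H(x_0)\ge\Delta^{10}/5$,
\begin{equation}\label{eq:twoconst}
|g(x_0)-g'(x_0)|\le2\,\epsilon^{\Delta^{10}/5}.
\end{equation}

Now take $\Delta=(20(C_2+1)/\log n)^{1/13}$. For each triple $(i,j,r)$ the events $E_m$ are disjoint, so the mean squared errors of their empirical frequencies sum to at most $1/n$. There are at most $C/\Delta$ triples. Thus, outside an event of probability at most $Cn^{-1/3}/\Delta$, all the frequencies are within $n^{-1/3}$ of the true probabilities.

Fix a countable subset of $\mathcal C$ whose vectors of these probabilities are dense in the supremum norm. Let $\hat h$ be the kernels of its first member that fits all the frequencies to within $2n^{-1/3}$, and let $\hat h=0$ if there is none. Outside the exceptional event such a member exists, and for it and the true network we have $\epsilon\le3n^{-1/3}\le n^{-1/4}$. The right side of \eqref{eq:twoconst} is then at most $2e^{-(C_2+1)\Delta^{-3}}$. By \eqref{eq:gap}, the error is less than $C_1\Delta$ at every grid point. By the Lipschitz bound, it is at most $C\Delta$ on $(0,T]$. The error never exceeds $K$, so $R_n\le C\Delta$. \qed

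\subsubsection{Lower bound}

Let $p\ge1$ be an integer and put $\Delta=1/(2p^2T)$. By Markov's inequality for polynomials, $\Delta|\dot P(0)|\le\sup_{[0,1/T]}|P|$ whenever $\deg P\le p$. By finite--dimensional duality, there is a finitely supported signed measure $\sigma$ on $[0,1/T]$, of total variation at most one, such that
\[
\int P\,d\sigma=\Delta\dot P(0)\qquad\text{whenever }\deg P\le p .
\]

We build two networks, started at time zero, with base intensity one at the observed nodes and zero at the hidden nodes. The first has a hidden node $v$ for each atom $a$ of $\sigma^+$, with constant kernels $h_{v1}=\sigma^+(\{a\})$ and $h_{2v}=a$. The second is built in the same way from $\sigma^-$, and it also has the direct kernel $h'_{21}(t)=\Delta t$. All other kernels vanish. Both networks belong to $\mathcal C$, and $\sup_{(0,T]}|h_{21}-h'_{21}|=1/(2p^2)$.

Consider an event of node $1$ at time $\tau$. Its observed descendants in $(0,T]$ come in groups indexed by $s\in(\tau,T]$. A group consists of $m\ge1$ independent uniform points of node $2$ in $(s,T]$. Put
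\[
f_m(a):=e^{-a(T-s)}\frac{(a(T-s))^m}{m!}.
\]
In the first network the pairs $(s,m)$ form a Poisson process with intensity $\int f_m\,d\sigma^+$. In the second, the direct edge can be represented by groups of size one arriving at rate $\Delta(T-s)$. The intensity is then $\int f_m\,d\sigma^-+\Delta\dot f_m(0)$.

Expand $f_m$ in powers of $a$. The terms of degree at most $p$ cancel in the difference of the two intensities. Since $a(T-s)\le1$,
\[
\sum_{m\ge1}\Big|\int f_m\,d\sigma-\Delta\dot f_m(0)\Big|\le\sum_{q>p}\frac{2^q}{q!}.
\]
Node $1$ has $T$ events on average. Coupling the Poisson processes of groups shows that the two observed laws on $(0,T]$ are within total variation distance $T^2\sum_{q>p}2^q/q!$. For $p=\lceil2\log n/\log\log n\rceil$ this is $o(1/n)$. So the laws of $n$ copies are at distance $o(1)$, and Le Cam's two--point inequality gives $R_n\ge c/p^2$. \qed

\section{Appendix}

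\subsection{Proof of Proposition~\ref{prop:cont}}

\begin{proof}
(a) We have $\E\xi_r(i,dq)=\bar h(q-r)dq$, where $\bar h$ is the sum of the convolutions of kernels along all paths from $i$ to $i$ whose intermediate nodes are hidden. This Neumann series is locally integrable. For $w\in\Omega$, the exponent in $\Phi(w)$ has nonpositive real part. So $\Phi$ is bounded by one and analytic on the open convex set $\Omega$, and its derivative satisfies
\[
|D\Phi(w)v\,(r)|\le\int_r^\delta\bar h(q-r)|v(q)|\,dq .
\]
In the equivalent norm $\sup_re^{-\theta(\delta-r)}|v(r)|$, this operator has norm at most $\int_0^\delta\bar h(q)e^{-\theta q}dq$, which tends to zero as $\theta\to\infty$. Thus, for each $x\in\mathbb C$, the map $x\Phi$ has Lipschitz constant at most $1/2$ on $\Omega$ in a suitable norm.

This gives uniqueness, and it gives existence in any nonempty closed invariant subset of $\Omega$. The set $\{|w|\le|x|\}$ is invariant when $|x|<1$, and the set $\{0\le w\le x\}$ is invariant when $x\ge0$. The operator $\mathrm{Id}-xD\Phi(w_x)$ is invertible. By the analytic implicit function theorem, $\mathcal D$ is open and $x\mapsto w_x$ is analytic.

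(b) Since $w_x\in\Omega$, the integrand in \eqref{eq:g} is analytic in $x$ and bounded by one. Hence so is $g$. Let $|x|<1$. Give the weight $-x$ to each event of node $i$ and the weight zero to each event of another observed node. Let $F(r)$ be the expected product of the weights over an event of node $i$ at time $r$ and its observed descendants up to time $\delta$. Conditioning on the response gives
\[
F(r)=-x\,\E\exp\big(-|\xi_r|+\langle\xi_r,F\rangle\big).
\]
As $|F|\le|x|<1$, uniqueness shows that $F=-w_x$. Given $\mathcal G^B$, the $B$--roots are Poisson with mean measure $\Gamma^B$. The conditional mean of the product of all weights in $B$ is therefore $\exp(-|\Gamma^B|-\langle\Gamma^B,w_x(\cdot-t)\rangle)$. Since $A\in\mathcal G^B$, this proves \eqref{eq:series}.

(c) Let $x\ge0$ and $\eta=\eta_i(\delta)$, and put
\[
a(r):=\int_r^\delta h_{ii}(q-r)w_x(q)\,dq .
\]
The response always contains the direct term, and it equals the direct term when there is no hidden child. Hence
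\begin{equation}\label{eq:sandwich}
xe^{-\eta}e^{-a(r)}\le w_x(r)\le xe^{-a(r)}.
\end{equation}
We have $\int_0^\delta a\le\eta M(x)$. By Jensen's inequality, $M(x)\ge x\delta e^{-\eta}e^{-\eta M(x)/\delta}$, which forces $M(x)\to\infty$ as $x\to\infty$. If $h_{ii}\le\omega$ on $(0,\delta]$, then $a\le\omega x\delta$, and \eqref{eq:M} follows from \eqref{eq:sandwich}. This also proves the last assertion when $\alpha_i=0$.

Finally, let $\alpha_i>\epsilon>0$, and take $\delta$ so small that $|h_{ii}-\alpha_i|\le\epsilon$ on $(0,\delta]$. By \eqref{eq:sandwich}, the function $v(r)=\int_r^\delta w_x$ satisfies
\[
xe^{-\eta}e^{-(\alpha_i+\epsilon)v}\le-\dot v\le xe^{-(\alpha_i-\epsilon)v}.
\]
Integrating with $x=y/\delta$ gives $\ell_{\alpha_i+\epsilon}(ye^{-\eta})\le M(x)\le\ell_{\alpha_i-\epsilon}(y)$. Let $\delta\to0$ and then $\epsilon\to0$.
\end{proof}

\end{document}
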